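\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\owusf}{\mathsf{OWUSF}}
\DeclareMathOperator{\Tr}{Tr}

\title[Doubly logarithmic discrepancy of rotor walks]{Rotor walks from the wired spanning forest have doubly logarithmic discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We run $n$ rotor walks one after another on a transient graph, with initial rotors sampled from the oriented wired uniform spanning forest. We compare the number of visits to a vertex with its expected value for $n$ simple random walks. On $\Zb^d$ with $d\geq3$, the difference is almost surely $O((\log\log n)^2)$, for every rotor mechanism. On every transient vertex-transitive graph, its Laplace transform is bounded by that of a Gaussian free field, uniformly in $n$. On an arbitrary transient graph the difference is almost surely $o(n)$, which answers a question of Chan (2018). The bound on $\Zb^d$ has an arithmetic source: the values of the lattice Green function span a finite-dimensional vector space over the rationals.
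\end{abstract}

\maketitle

\section{Introduction}\label{section: intro}

A \emph{rotor walk}~\cite{PDDK96} is a deterministic imitation of simple random walk. Every vertex carries an arrow, its \emph{rotor}, together with a cyclic order of its neighbors. The walker advances the rotor at its position by one place in this order and follows it. The cyclic orders form the \emph{mechanism}. Throughout the paper the mechanism is arbitrary and may vary from vertex to vertex.

The point of the imitation is accuracy. The number of visits that $n$ independent random walks pay to a vertex fluctuates by $\sqrt n$, and one hopes that rotors do much better. They do when all walkers move in parallel on $\Zb^d$~\cite{CS06}. Holroyd and Propp~\cite{HP10} showed that the error also stays bounded for consecutive walkers, provided that the relevant harmonic function has a summable gradient. The Green function of a transient graph never meets this condition, since a unit current crosses every sphere around its pole. The outcome then depends on the initial rotors, and even a single walk can fail to escape. We show that on $\Zb^d$ a spanning forest of rotors brings the error down to a power of $\log\log n$.

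Let $G=(V,E)$ be a simple connected graph that is locally finite and transient. Release $n$ walkers from a vertex $a$, each one after the previous walker has escaped to infinity, and never reset the rotors. Write $S_n(\rho,x)$ for the total number of visits to $x$ when the initial rotor configuration is $\rho$. Write $\Gc(a,x)$ for the expected number of visits to $x$ by one simple random walk from $a$. An inequality of Schramm~\cite[Theorem~10]{HP10} gives
\begin{equation}\label{equation: Schramm}
\liminf_{n\to\infty}\frac{S_n(\rho,x)}{n}\geq\Gc(a,x)\qquad\text{for every }\rho;
\end{equation}
see \cite[Lemma~5.1]{Cha19} for this form. Florescu, Ganguly, Levine, and Peres~\cite{FGLP14} asked whether equality can always be achieved. Configurations that achieve it were constructed by He~\cite{He14} on $\Zb^d$ and by Chan~\cite{Cha20} on all graphs.

Chan~\cite{Cha19} proposed to sample $\rho$ from the \emph{oriented wired uniform spanning forest} $\owusf(G)$. He proved that $S_n/n\to\Gc$ almost surely when $G$ is vertex-transitive, and later~\cite{Cha21} whenever the trees of the forest are one-ended. He asked whether this holds on every transient graph~\cite[Section~9, Question~2]{Cha19}. Our first theorem says that it does.

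\begin{theorem}\label{theorem: all graphs}
Let $G$ be a simple connected graph that is locally finite and transient. For almost every $\rho$ sampled from $\owusf(G)$,
\[ \lim_{n\to\infty}\frac{S_n(\rho,x)}{n}=\Gc(a,x)\qquad\forall\ x\in V.\]
\end{theorem}

The forest need not be stationary under the walk. We get around this by dominating $S_n$ by the partial sums of a stationary sequence.

The rest of the paper concerns the size of the error. We allow the walkers to start from different vertices. If $\eta(a)$ walkers start from $a$, where $\eta$ has finite support, we write $S_\eta(\rho,x)$ for the total number of visits to $x$. This does not depend on the order of release. Put $g(a,x):=\Gc(a,x)/\deg(x)$, and define the \emph{discrepancy}
\[ D_\eta(x):=\frac{S_\eta(\rho,x)}{\deg(x)}-\sum_{a}\eta(a)\,g(a,x).\]

\begin{theorem}\label{theorem: Gaussian}
Let $G$ be a transient vertex-transitive graph, and let $\rho$ be sampled from $\owusf(G)$. There is a constant $C_0=C_0(G)$ such that, for every $\eta$ and every finitely supported $\mu:V\to\Rb$,
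\[ \Eb\exp\Big(\sum_x\mu(x)D_\eta(x)\Big)\leq\exp\Big(C_0\sum_{x,y}\mu(x)g(x,y)\mu(y)\Big).\]
\end{theorem}

The right side is the Laplace transform of a multiple of the Gaussian free field, and it does not involve the number of walkers. In particular
\[ \Pb\big[\,|S_n(\rho,x)-n\Gc(a,x)|>t\,\big]\leq 2e^{-ct^2}\qquad\text{for all $n$ and $t\geq 0$.}\]
The error is therefore tight, and by the Borel--Cantelli lemma it is almost surely $O(\sqrt{\log n})$. For the proof, we write the discrepancy as the change in an additive functional of the forest, and we bound that functional with the matrix-tree theorem.

Our main result is that on the lattice the worst error among the first $n$ is exponentially smaller than this union bound.

\begin{theorem}\label{theorem: main}
Let $d\geq3$. Set $\kappa:=2$ if $d=3$ and $\kappa:=3/2$ if $d\geq4$. For almost every $\rho$ sampled from $\owusf(\Zb^d)$,
\[ S_n(\rho,x)=n\,\Gc(a,x)+O\big((\log\log n)^{\kappa}\big)\qquad\forall\ a,x\in\Zb^d.\]
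More generally, almost surely, for every finite $A\subseteq\Zb^d$ and every $x\in\Zb^d$,
\[ \limsup_{n\to\infty}\ \frac{\max_{\eta}|D_\eta(x)|}{(\log\log n)^{\kappa}}\leq C(d,|A|),\]
where the maximum is over all ways of placing at most $n$ walkers in $A$.
\end{theorem}

The starting points may thus be chosen by an adversary who knows $\rho$.

The theorem also controls the experiment of~\cite{FGLP14}. There, $n$ walkers leave $a$ in turn, each is removed if it returns to $a$, and $I(\rho,n)$ counts those that escape. The $m$-th escape is the departure from $a$ numbered $S_m(\rho,a)$, so $I(\rho,n)=\max\{m: S_m(\rho,a)\leq n\}$. This gives the following.

\begin{corollary}\label{corollary: escapes}
Let $\alpha_d=1/\Gc(0,0)$ be the escape probability of simple random walk on $\Zb^d$, $d\geq3$. For almost every $\rho$ sampled from $\owusf(\Zb^d)$,
\[ I(\rho,n)=\alpha_d\,n+O\big((\log\log n)^{\kappa}\big).\]
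\end{corollary}

The best earlier error that we know of, for any initial configuration on $\Zb^d$, is a power of $n$. The configuration of~\cite{Cha20} satisfies $I(\rho,n)\geq\alpha_dn$, and Schramm's argument in a ball of radius $n^{1/(d-1)}$ then gives an error $O(n^{1/(d-1)})$.

We now describe the proof of Theorem~\ref{theorem: main} for walkers started at the origin. A full turn of a rotor sends one walker to each neighbor and restores the rotor. This suggests that, inside a box of radius $r$, the effect of $n$ walkers depends mainly on the fractional parts of the numbers $n\,g(0,x)$. The box has a boundary of size $r^{d-1}$, so one would expect exponentially many patterns in $r^{d-1}$. On $\Zb^d$ there are only $e^{O(r\log r)}$ of them, up to a small error. The reason is a recursion for the Green function that is used in lattice gauge theory~\cite{LW95,NS02}.

Suppose that $n$ and $m$ have the same pattern. A comparison principle shows that their discrepancies at the center differ by at most $2M+2$, unless a path of sites with discrepancy above $M$ crosses the box. By Theorem~\ref{theorem: Gaussian}, a given crossing has probability at most $e^{-cM^2r/\log r}$. So $M\asymp\log r$ suffices for one representative of every pattern at once. We then link $n$ to a bounded integer through a chain of representatives, one for each dyadic scale below $\log n$.

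Section~\ref{section: preliminaries} contains notation and the comparison principle. Section~\ref{section: finite} treats walks stopped on leaving a ball. Theorems~\ref{theorem: all graphs} and~\ref{theorem: Gaussian} are proved in Sections~\ref{section: all graphs} and~\ref{section: Gaussian}. Section~\ref{section: arithmetic} counts the patterns, Section~\ref{section: main} proves Theorem~\ref{theorem: main}, and Section~\ref{section: open} lists open questions.

\begin{remark}
We prove no matching lower bound, and we do not claim that the exponent $\kappa$ is optimal. Our methods also say nothing about independent uniform rotors. For these, recurrence of the clockwise walk on $\Zb^2$ was recently proved by Bou-Rabee and Peres~\cite{BP26}, and to our knowledge transience on $\Zb^3$ is open.
\end{remark}

\section{Preliminaries}\label{section: preliminaries}

The mechanism at $x$ is a cyclic permutation $\tau_x$ of the neighbors of $x$. A rotor configuration $\rho$ assigns a neighbor $\rho(x)$ to each vertex $x$. A walker at $x$ replaces $\rho(x)$ by $\tau_x\rho(x)$ and moves to that vertex. A walk is \emph{transient} if it visits each vertex finitely often. As in~\cite{Cha19}, we set $S_\eta\equiv\infty$ if one of the walks is not transient.

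For a finite $P\subseteq V$, let $\partial P$ be the set of vertices outside $P$ with a neighbor in $P$. We write $\langle f,h\rangle:=\sum_xf(x)h(x)$ and
\[ Lh(x):=\sum_{y\sim x}\big(h(x)-h(y)\big).\]
Let $B_R$ be the ball of radius $R$ around a fixed vertex $o$. Let $g_R$ be the inverse of $L$ on functions that vanish outside $B_R$. The kernel $g_R$ is symmetric, it increases to $g$ as $R\to\infty$, and $Lg\eta=\eta$.

A rotor configuration on $B_R$ is \emph{acyclic} if following the rotors from any vertex leads out of $B_R$. Let $\nu_R$ be the uniform measure on these configurations. The measure $\owusf(G)$ is the weak limit of $\nu_R$; see \cite[Theorem~5.1]{BLPS01}. Its samples have no directed cycles.

Fix the initial configuration $\rho$. For $y\sim x$ and $k\geq0$, let $f(x,y;k)$ be the number of times that the first $k$ departures from $x$ lead to $y$. Extend $f$ to all $k\in\Zb$ by the rule $f(x,y;k+\deg x)=f(x,y;k)+1$. Then $\sum_yf(x,y;k)=k$, and
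\[ f(x,y;k)-f(x,y;k-1)=\mathbf 1\{y=\tau_x^k\rho(x)\}.\]
For an integer-valued function $u$, define
\[ \rho^u(x):=\tau_x^{u(x)}\rho(x),\qquad \Lc u(x):=u(x)-\sum_{y\sim x}f\big(y,x;u(y)\big).\]
If each vertex $x$ is left $u(x)$ times, then $\rho^u$ is the resulting configuration and $\Lc u$ is the net outflow. Full turns act linearly: for integer-valued $k$,
\begin{equation}\label{equation: full turns}
\Lc(u+k\deg)=\Lc u+Lk.
\end{equation}

When $\eta$ is supported in $B_R$, let $u_\eta^R(x)$ be the number of departures from $x$ if each walker is stopped on leaving $B_R$. Then $\Lc u^R_\eta=\eta$ on $B_R$. The next lemma is the usual least action principle.

\begin{lemma}\label{lemma: least action}
Let $v:V\to\Zb_{\geq0}$. If $\Lc v\geq\eta$ on $B_R$, then $u_\eta^R\leq v$. If $\Lc v\geq\eta$ on $V$, then $S_\eta\leq v$. Moreover, $u_\eta^R$ increases to $S_\eta$ as $R\to\infty$, and neither depends on the order of the walkers.
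\end{lemma}

\begin{proof}
Consider the first walker, and its first step, that would make the number of departures from some $x$ exceed $v(x)$. All earlier walkers are stopped or transient. The walkers have started at $x$ or arrived there at least $v(x)+1$ times. But this number is at most $\eta(x)+\sum_yf(y,x;v(y))\leq v(x)$, a contradiction. This proves the two inequalities.

It follows that $u^R_\eta$ does not depend on the order and increases with $R$. Call its limit $u$. If $S_\eta$ is finite, then $\Lc S_\eta=\eta$, so $u\leq S_\eta$. If $u$ is finite at $x$, then it is finite at each neighbor $y$, because $f(y,x;u^R_\eta(y))\leq u^R_\eta(x)$ for large $R$. In that case $u$ is finite everywhere and $\Lc u=\eta$, so $S_\eta\leq u$.
\end{proof}

We will need to compare solutions that may take negative values. Acyclicity makes this possible. The argument is a variant of the one by which Friedrich and Levine~\cite{FL13} characterize the odometer of an aggregation model.

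\begin{lemma}[Comparison principle]\label{lemma: comparison}
Let $P$ be finite, and let $u,v:P\cup\partial P\to\Zb$. Suppose that $\Lc u\leq\Lc v$ on $P$, that $u\leq v$ on $\partial P$, and that $\rho^u$ has no directed cycle inside $P$. Then $u\leq v$ on $P$.
\end{lemma}

\begin{proof}
Suppose that $Q:=\{x\in P:u(x)>v(x)\}$ is nonempty. Write $\delta(x,y):=f(x,y;u(x))-f(x,y;v(x))$. Edges inside $Q$ cancel in the following sum:
\[ 0\geq\sum_{x\in Q}(\Lc u-\Lc v)(x)=\sum_{\substack{x\in Q,\ y\notin Q\\ y\sim x}}\big(\delta(x,y)-\delta(y,x)\big).\]
In each term on the right, $\delta(x,y)\geq0$ and $\delta(y,x)\leq0$. Hence $\delta(x,y)=0$ whenever $x\in Q$ and $y\notin Q$. On the other hand, $\delta(x,\rho^u(x))\geq1$ for $x\in Q$. So $\rho^u$ maps the finite set $Q$ into itself, and it has a cycle there.
\end{proof}

\section{Rotor walks in a finite ball}\label{section: finite}

In this section $R$ is fixed, and $\eta$ and $\mu$ are supported in $B_R$. We put
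\[ D_\eta^R:=u^R_\eta/\deg-g_R\eta.\]
Our goal is a version of Theorem~\ref{theorem: Gaussian} with a constant that is uniform in $R$. We start from a known invariance.

\begin{proposition}[{\cite[Lemma~3.11]{HLM08}}]\label{proposition: finite stationarity}
If $\rho$ has law $\nu_R$, then so does the configuration left by a walker that starts from a given vertex and is stopped on leaving $B_R$. Hence so does $\rho^{u_\eta^R}$, for every $\eta$.
\end{proposition}

Next we express the discrepancy through rotor weights, following Holroyd and Propp~\cite[Proposition~13]{HP10}.

\begin{lemma}\label{lemma: weights}
Let $h:=g_R\mu$, and let $m(x):=\sum_{y\sim x}|h(x)-h(y)|$. There are numbers $w(x,y)\in[0,m(x)]$, for $x\in B_R$ and $y\sim x$, such that $W(\rho):=\sum_{x\in B_R}w(x,\rho(x))$ satisfies
\begin{equation}\label{equation: coboundary}
\langle\mu,D^R_\eta\rangle=W(\rho)-W\big(\rho^{u^R_\eta}\big)
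\end{equation}
for every $\rho$ and every $\eta$.
\end{lemma}

\begin{proof}
Define $w(x,\cdot)$ by $\min_yw(x,y)=0$ and
\[ w(x,y)-w(x,\tau_x^{-1}y)=h(x)-h(y)-\frac{\mu(x)}{\deg(x)}.\]
Since $Lh(x)=\mu(x)$, these increments sum to zero around the cycle, so $w$ is well defined. Their absolute values sum to at most $2m(x)$, so $w(x,y)\leq m(x)$.

A step from $x$ to $y$ changes $W$ by the displayed increment. Add these changes over all steps. The terms in $h$ telescope along each walk, and $h$ vanishes outside $B_R$. We obtain
\[ W\big(\rho^{u^R_\eta}\big)-W(\rho)=\langle\eta,h\rangle-\langle\mu,u^R_\eta/\deg\rangle.\]
Finally, $\langle\eta,h\rangle=\langle\mu,g_R\eta\rangle$.
\end{proof}

The weight $w(x,y)$ depends on the orientation of the edge. For this reason the negative correlation inequalities for unoriented spanning trees do not apply to $W$, and we estimate a determinant directly.

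\begin{lemma}\label{lemma: determinant}
Suppose that all degrees are at most $\Delta$, and that $g_R(x,x)\leq\gamma$ for all $x$. Let $0\leq w(x,y)\leq m(x)$, and let $W(\rho):=\sum_{x\in B_R}w(x,\rho(x))$. If $\rho$ has law $\nu_R$, then for either sign
\[ \Eb\, e^{\pm(W-\Eb W)}\leq\exp\Big((1+3\Delta\gamma)\sum_{x\in B_R}m(x)^2\Big).\]
\end{lemma}

\begin{proof}
A vertex with $m(x)>1$ contributes at most $m(x)\leq m(x)^2$ to $|W-\Eb W|$. We may therefore discard such vertices and assume that $m\leq1$. Put $b(x,y):=e^{\pm w(x,y)}-1$, so that
\begin{equation}\label{equation: b}
b\leq\pm w+w^2,\qquad b^2\leq3w^2.
\end{equation}

Orient arbitrarily the edges that have an endpoint in $B_R$. For $\phi$ vanishing outside $B_R$ and $e=(x,y)$, let $\nabla\phi(e):=\phi(x)-\phi(y)$. Then $L=\nabla^{\mathsf T}\nabla$ on $\Rb^{B_R}$. Let $J$ be the matrix whose column $e=(x,y)$ is
\[ J_e:=b(x,y)\mathbf 1_x-b(y,x)\mathbf 1_y,\]
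where a term is omitted if its vertex lies outside $B_R$. For $t\in\Rb$,
\[ (L+tJ\nabla)\phi(x)=\sum_{y\sim x}\big(1+tb(x,y)\big)\big(\phi(x)-\phi(y)\big).\]
The directed matrix-tree theorem gives
\begin{equation}\label{equation: matrix tree}
\Eb\prod_{x\in B_R}\big(1+tb(x,\rho(x))\big)=\frac{\det(L+tJ\nabla)}{\det L}=\det(\mathrm{Id}+tK),
\end{equation}
where $K:=\nabla g_RJ$. Differentiating at $t=0$ and using \eqref{equation: b},
\[ \Tr K=\Eb\sum_xb(x,\rho(x))\leq\pm\Eb W+\sum_xm(x)^2.\]
Since $g_R\nabla^{\mathsf T}\nabla g_R=g_R$ and $g_R$ is positive definite,
\[ \Tr K^{\mathsf T}K=\sum_e\langle J_e,g_RJ_e\rangle\leq2\sum_{x\in B_R}\sum_{y\sim x}b(x,y)^2g_R(x,x)\leq6\Delta\gamma\sum_xm(x)^2.\]
Apply the inequality $\lambda\leq e^{\lambda-1}$ to the eigenvalues of $(\mathrm{Id}+K)^{\mathsf T}(\mathrm{Id}+K)$. This gives Carleman's bound
\[ |\det(\mathrm{Id}+K)|\leq\exp\big(\Tr K+\tfrac12\Tr K^{\mathsf T}K\big).\]
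The left side of \eqref{equation: matrix tree} at $t=1$ is $\Eb e^{\pm W}$, and the lemma follows.
\end{proof}

\begin{proposition}\label{proposition: finite Gaussian}
Let $\Delta$ and $\gamma$ be as in Lemma~\ref{lemma: determinant}, and let $C_0:=8\Delta(1+3\Delta\gamma)$. If $\rho$ has law $\nu_R$, then
\[ \Eb\exp\langle\mu,D^R_\eta\rangle\leq\exp\big(C_0\langle\mu,g_R\mu\rangle\big).\]
\end{proposition}

\begin{proof}
Take $W$ and $m$ from Lemma~\ref{lemma: weights}. By Proposition~\ref{proposition: finite stationarity}, the two terms on the right of \eqref{equation: coboundary} have the same law. The Cauchy--Schwarz inequality and Lemma~\ref{lemma: determinant}, applied to $2W$, give
\[ \Eb\exp\langle\mu,D^R_\eta\rangle\leq\Big(\Eb e^{2(W-\Eb W)}\,\Eb e^{-2(W-\Eb W)}\Big)^{1/2}\leq\exp\Big(4(1+3\Delta\gamma)\sum_xm(x)^2\Big).\]
It remains to note that $\sum_xm(x)^2\leq2\Delta\langle h,Lh\rangle=2\Delta\langle\mu,g_R\mu\rangle$.
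\end{proof}

\section{Almost sure convergence on every transient graph}\label{section: all graphs}

Fix a sequence of starting vertices $a_1,a_2,\ldots$, and let $\eta_n:=\mathbf 1_{a_1}+\dots+\mathbf 1_{a_n}$. Sample $\rho$ from $\nu_R$, and extend it to $V$ arbitrarily. Let $U^R_i(x)$ be the number of departures from $x$ made by the $i$-th walker before it leaves $B_R$. This is zero if $a_i\notin B_R$.

\begin{lemma}\label{lemma: coupling}
The laws of $(\rho,(U_i^R)_{i\geq1})$ are tight in the product topology. Every subsequential limit $(\rho,(U_i)_{i\geq1})$ has the following properties.
\begin{enumerate}
\item The configuration $\rho$ has law $\owusf(G)$.
\item $\Eb U_i(x)\leq\Gc(a_i,x)$ for all $i$ and $x$.
\item Almost surely, $S_{\eta_n}(\rho,x)\leq U_1(x)+\dots+U_n(x)$ for all $n$ and $x$.
\item If all the $a_i$ are equal, then the sequence $(U_i)_{i\geq1}$ is stationary.
\end{enumerate}
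\end{lemma}

\begin{proof}
Proposition~\ref{proposition: finite stationarity} and \eqref{equation: coboundary} give
\[ \Eb U_i^R(x)=\deg(x)g_R(a_i,x)\leq\Gc(a_i,x).\]
This implies tightness, and it implies (2) by Fatou's lemma. Property (1) is the definition of $\owusf(G)$. Property (4) holds for each $R$ by Proposition~\ref{proposition: finite stationarity}, and it passes to the limit.

For (3), fix $r$ with $a_1,\dots,a_n\in B_r$. By Lemma~\ref{lemma: least action}, for $R\geq r$,
\[ u^r_{\eta_n}(x)\leq U^R_1(x)+\dots+U^R_n(x).\]
The left side depends only on the rotors in $B_r$. The inequality thus involves finitely many discrete coordinates, and it persists in the limit. Now let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: all graphs}]
Take all $a_i$ equal to $a$, fix $x$, and take a limit as in Lemma~\ref{lemma: coupling}. By the pointwise ergodic theorem, $\frac1n\sum_{i\leq n}U_i(x)$ converges almost surely to a random variable $Y$ with $\Eb Y\leq\Gc(a,x)$. By \eqref{equation: Schramm} and property (3),
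\[ \Gc(a,x)\leq\liminf_{n\to\infty}\frac{S_n(\rho,x)}n\leq\limsup_{n\to\infty}\frac{S_n(\rho,x)}n\leq Y\qquad\text{almost surely.}\]
Comparing expectations, $Y=\Gc(a,x)$ almost surely. So all three inequalities are equalities.
\end{proof}

\section{Gaussian domination}\label{section: Gaussian}

To pass to the limit in Proposition~\ref{proposition: finite Gaussian}, we need equality in Lemma~\ref{lemma: coupling}(3). This comes from the following result of Chan. Its hypothesis holds on every transient vertex-transitive graph by a theorem of Lyons, Morris, and Schramm~\cite{LMS08}.

\begin{proposition}[{\cite[Theorems~1.2 and~1.3]{Cha21}}]\label{proposition: stationarity}
Suppose that every tree of $\owusf(G)$ has one end almost surely. Sample $\rho$ from $\owusf(G)$ and run one rotor walk from a vertex $a$. Then the walk is almost surely transient, its expected number of visits to $x$ is $\Gc(a,x)$, and the final configuration has law $\owusf(G)$.
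\end{proposition}

Applying this to one walker after another, we find that for every $\eta$,
\begin{equation}\label{equation: stationarity}
\Eb S_\eta(\rho,x)=\sum_a\eta(a)\Gc(a,x),\qquad\text{and $\rho^{S_\eta}$ has law $\owusf(G)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem: Gaussian}]
Write $\eta=\eta_n$ for a suitable sequence $(a_i)$. By \eqref{equation: stationarity} and Lemma~\ref{lemma: coupling}(2), the left side of Lemma~\ref{lemma: coupling}(3) has expectation at least that of the right side. The two sides are therefore equal almost surely.

Hence $u^R_\eta$ under $\nu_R$ converges in law to $S_\eta$ under $\owusf(G)$. Since $g_R\to g$, the variable $\langle\mu,D_\eta^R\rangle$ converges in law to $\langle\mu,D_\eta\rangle$. Proposition~\ref{proposition: finite Gaussian} applies with $\Delta=\deg(o)$ and $\gamma=g(o,o)$, and Fatou's lemma completes the proof.
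\end{proof}

The same proof works on any graph with bounded degrees, bounded $g(x,x)$, and one-ended trees.

\section{The Green function of $\Zb^d$ modulo one}\label{section: arithmetic}

From now on $G=\Zb^d$ with $d\geq3$. We write $g(x):=g(0,x)$ and $\Lambda_r:=[-r,r]^d\cap\Zb^d$.

The recursion in the next proof is due to L\"uscher and Weisz~\cite{LW95} for $d=4$, building on an observation of Vohwinkel. For $d=3$ see \cite[Appendix~B]{NS02}, and see \cite{GB00} for closed forms. We derive it in every dimension, since we need a bound on its denominators.

\begin{lemma}\label{lemma: heights}
Let $N\geq1$ and $|y|_1\leq N$. There are integers $q_z(y)$, indexed by $z\in\{0,1\}^d$, such that
\[ (N!)^d\,g(y)=\sum_zq_z(y)\,g(z),\qquad\sum_z|q_z(y)|\leq(N!)^d(1+4d)^{dN}.\]
\end{lemma}

\begin{proof}
Let $p_t$ be the kernel of $e^{-tL}$, so that $g(x)=\int_0^\infty p_t(x)\,dt$. Under $p_t$ the coordinates are independent, and each is the difference of two independent Poisson variables of mean $t$. Such a Poisson variable $X$ satisfies $\Eb[X\phi(X)]=t\,\Eb[\phi(X+1)]$. Therefore
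\[ x_j\,p_t(x)=t\,\big(p_t(x-e_j)-p_t(x+e_j)\big).\]
For $x\neq0$ the integral $F(x):=\int_0^\infty t^{-1}p_t(x)\,dt$ is finite, and we get
\begin{equation}\label{equation: rotation}
g(x-e_j)-g(x+e_j)=x_jF(x)\qquad(1\leq j\leq d).
\end{equation}

The function $g$ is even in each coordinate, so we may assume that all coordinates of $y$ are nonnegative. Suppose that $y\notin\{0,1\}^d$. Choose $i$ with $y_i\geq2$, and set $x:=y-e_i$ and $s:=|x|_1\geq1$. Substitute \eqref{equation: rotation} into $Lg(x)=0$. Since $g(x-e_j)=g(x+e_j)$ when $x_j=0$, this gives
\[ sF(x)=2\sum_{j:\,x_j>0}g(x-e_j)+2\sum_{j:\,x_j=0}g(x+e_j)-2d\,g(x).\]
Using \eqref{equation: rotation} once more,
\begin{equation}\label{equation: recursion}
g(y)=g(x-e_i)-\frac{x_i}{s}\Big(2\sum_{j:\,x_j>0}g(x-e_j)+2\sum_{j:\,x_j=0}g(x+e_j)-2d\,g(x)\Big).
\end{equation}

Every point on the right of \eqref{equation: recursion} has nonnegative coordinates. It either has a smaller $\ell^1$ norm than $y$, or has the same norm and one fewer zero coordinate. So iterating \eqref{equation: recursion} ends at points of $\{0,1\}^d$. Along any branch of the iteration, \eqref{equation: recursion} is applied at most $d$ times at each value of the norm.

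Each application has the denominator $s=|y|_1-1$, which is determined by that norm. The product of the denominators along a branch therefore divides $(N!)^d$. A branch has length at most $dN$, and the absolute values of the coefficients in \eqref{equation: recursion} sum to at most $1+4d$. Both claims follow.
\end{proof}

Fix a nonempty finite set $A\subseteq\Zb^d$. Let $\mathcal N$ be the set of all $\eta:A\to\Zb_{\geq0}$, and write $|\eta|:=\sum_a\eta(a)$. Below, the constants $c$, $C$, $C_1$, $C_2$, $C_3$ depend only on $d$ and $|A|$.

\begin{lemma}\label{lemma: classes}
Let $r\geq2$ be an integer with $A\subseteq\Lambda_r$. The set $\mathcal N$ can be partitioned into at most $e^{C_1r\log r}$ classes with the following property. If $\eta$ and $\eta'$ are in the same class, then there is $k:\Lambda_{r+1}\to\Zb$ such that
\[ |g\eta-g\eta'-k|<1\ \text{ on }\Lambda_{r+1},\qquad Lk=\eta-\eta'\ \text{ on }\Lambda_r.\]
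\end{lemma}

\begin{proof}
Let $N:=d(2r+1)$ and $H:=(N!)^d(1+4d)^{dN}$. Then $|x-a|_1\leq N$ for $x\in\Lambda_{r+1}$ and $a\in A$. Assign to $\eta$ the point
\[ \theta(\eta):=\Big(\frac{\eta(a)\,g(z)}{(N!)^d}\bmod 1\Big)_{a\in A,\ z\in\{0,1\}^d}\]
of a torus of dimension $2^d|A|$. Cut this torus into cubes of side $1/(8d|A|H)$, and put two elements of $\mathcal N$ in the same class if their points lie in the same cube. The number of classes is at most $(8d|A|H)^{2^d|A|}\leq e^{C_1r\log r}$.

By Lemma~\ref{lemma: heights}, for $x\in\Lambda_{r+1}$,
\[ g\eta(x)\equiv\sum_{a,z}q_z(x-a)\,\theta(\eta)_{a,z}\pmod1.\]
So if $\eta$ and $\eta'$ share a class, then $g\eta(x)-g\eta'(x)$ is within $1/(8d)$ of an integer $k(x)$. On $\Lambda_r$, the function $Lk$ is then within $1/2$ of $L(g\eta-g\eta')=\eta-\eta'$. Both functions are integer-valued, so they are equal.
\end{proof}

We call these the \emph{$r$-classes}. Their number is bounded even though $\mathcal N$ is infinite. The elements of a class may all be enormous, but this will not matter, because Theorem~\ref{theorem: Gaussian} is uniform in $\eta$.

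\section{Doubly logarithmic discrepancy}\label{section: main}

Let $\rho$ be sampled from $\owusf(\Zb^d)$. By \eqref{equation: stationarity}, almost surely every $S_\eta$ is finite and no $\rho^{S_\eta}$ has a directed cycle. We work on this event.

Let $r\geq8$ be a power of two with $A\subseteq\Lambda_r$, and let $M$ be a positive integer. Call $\eta$ \emph{$(r,M)$-bad} if there are $r/4$ sites of $\Lambda_r$, with pairwise distinct $\ell^\infty$ norms, at which $|D_\eta|>M$. Otherwise call it \emph{$(r,M)$-good}. Put $\ell_r:=\log r$ if $d=3$, and $\ell_r:=1$ if $d\geq4$.

\begin{lemma}\label{lemma: bad}
For every $\eta\in\mathcal N$,
\[ \Pb[\eta\text{ is $(r,M)$-bad}]\leq\exp\big(C_2\,r\log r-c\,M^2r/\ell_r\big).\]
\end{lemma}

\begin{proof}
Let $T\subseteq\Lambda_r$ consist of $r/4$ sites with distinct $\ell^\infty$ norms. Let $\mu$ equal $\pm1$ on $T$ and $0$ elsewhere. We use the standard estimate $g(x)\leq C(1+|x|_\infty)^{2-d}$; see \cite[Theorem~4.3.1]{LL10}. For $x\in T$ and $i\geq 0$, at most two sites of $T$ have a norm that differs from $|x|_\infty$ by $i$. Hence
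\[ \langle\mu,g\mu\rangle\leq Cr\sum_{i=0}^r(1+i)^{2-d}\leq Cr\ell_r.\]
Apply Theorem~\ref{theorem: Gaussian} to $\lambda\mu$, use Markov's inequality, and optimize over $\lambda>0$. This gives
\[ \Pb\big[\langle\mu,D_\eta\rangle\geq Mr/4\big]\leq\exp\Big(-\frac{(Mr/4)^2}{4C_0\langle\mu,g\mu\rangle}\Big)\leq e^{-cM^2r/\ell_r}.\]
If $\eta$ is bad, then this event occurs for some such $\mu$. There are at most $(2|\Lambda_r|)^{r/4}\leq e^{C_2r\log r}$ choices of $\mu$.
\end{proof}

The next lemma is deterministic. It turns agreement of fractional parts into approximate agreement of discrepancies.

\begin{lemma}\label{lemma: one step}
Suppose that $\eta$ and $\eta'$ are $(r,M)$-good and lie in the same $r$-class. Then
\[ |D_\eta(x)-D_{\eta'}(x)|\leq2M+2\qquad\forall\ x\in\Lambda_{r/2}.\]
\end{lemma}

\begin{proof}
Call a site \emph{high} if $|D_\eta|>M$ or $|D_{\eta'}|>M$ there. The claim is clear if $x$ is not high. Otherwise, let $P$ be the connected component of high sites that contains $x$.

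A path from $x$ to the complement of $\Lambda_r$ contains a site of each of the norms $r/2+1,\dots,r$. If all its sites were high, then one of $\eta$ and $\eta'$ would be bad. Hence $P\subseteq\Lambda_r$. No site of $\partial P$ is high.

Take $k$ from Lemma~\ref{lemma: classes}, and define on $\Lambda_{r+1}$
\[ v:=S_{\eta'}+2d\,(k+2M+1).\]
By \eqref{equation: full turns}, we have $\Lc v=\eta'+Lk=\eta=\Lc S_\eta$ on $P$. Writing $\varepsilon:=g\eta-g\eta'-k$, we also have
\begin{equation}\label{equation: difference}
\frac{v-S_\eta}{2d}=D_{\eta'}-D_\eta-\varepsilon+2M+1.
\end{equation}
Since $|\varepsilon|<1$, the right side is nonnegative on $\partial P$. The configuration $\rho^{S_\eta}$ has no cycle, so Lemma~\ref{lemma: comparison} gives $S_\eta(x)\leq v(x)$. By \eqref{equation: difference}, this says that $D_\eta(x)-D_{\eta'}(x)\leq2M+2$. Exchanging $\eta$ and $\eta'$ finishes the proof.
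\end{proof}

It remains to combine the scales. The scheme is the chaining argument used for suprema of Gaussian processes, with Lemma~\ref{lemma: one step} supplying the bound on each link.

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
There are countably many pairs $(A,x)$, so we may fix one. Let $r_j:=2^j$, and consider only those $j\geq3$ for which $A\cup\{x\}\subseteq\Lambda_{r_j/2}$. Choose a deterministic set $\mathcal R_j$ with one element from each $r_j$-class. Define
\[ \mathcal C_j:=\mathcal R_j\cup\mathcal R_{j+1}\cup\{\eta\in\mathcal N:|\eta|\leq e^{r_j}\}.\]
By Lemma~\ref{lemma: classes}, $|\mathcal C_j|\leq e^{Cr_j\log r_j}$.

Let $M_j:=\lceil C_3(\ell_{r_j}\log r_j)^{1/2}\rceil$. If $C_3$ is large enough, then Lemma~\ref{lemma: bad} and a union bound give
\[ \Pb[\text{some $\eta\in\mathcal C_j$ is $(r_j,M_j)$-bad}]\leq e^{-r_j}.\]
By the Borel--Cantelli lemma, almost surely there is $j_0$ such that, for all $j\geq j_0$, every element of $\mathcal C_j$ is $(r_j,M_j)$-good.

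Now let $n$ be large and $|\eta|\leq n$. Let $j_1$ be the least integer $j\geq j_0$ with $n\leq e^{r_j}$. Set $\eta^{(j_1+1)}:=\eta$. For $j=j_1,j_1-1,\dots,j_0$, let $\eta^{(j)}$ be the element of $\mathcal R_j$ in the $r_j$-class of $\eta^{(j+1)}$.

Both $\eta^{(j)}$ and $\eta^{(j+1)}$ belong to $\mathcal C_j$. Indeed, $\eta^{(j+1)}\in\mathcal R_{j+1}$ when $j<j_1$, and $|\eta^{(j_1+1)}|\leq e^{r_{j_1}}$. So Lemma~\ref{lemma: one step} applies to each link, and
\[ |D_\eta(x)|\leq\max_{\zeta\in\mathcal R_{j_0}}|D_\zeta(x)|+\sum_{j=j_0}^{j_1}(2M_j+2).\]
The first term is finite and does not depend on $n$ or $\eta$. We have $M_j\leq Cj$ for $d=3$ and $M_j\leq C\sqrt j$ for $d\geq4$, so the sum is at most $Cj_1^{\kappa}$. Finally, $j_1\leq\log_2\log n+1$ for large $n$.

This proves the second assertion of the theorem. The first is the case $A=\{a\}$.
\end{proof}

\section{Some open questions}\label{section: open}

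\begin{enumerate}
\item For $\rho$ sampled from $\owusf(\Zb^d)$, is $\sup_n|S_n(\rho,0)-n\Gc(0,0)|$ almost surely infinite? If so, what is its order of growth? Our argument loses at least a constant at each of about $\log\log n$ scales, so it cannot by itself go below $\log\log n$.

\item Does any rotor configuration on $\Zb^d$ satisfy $I(\rho,n)=\alpha_dn+O(1)$?

\item Does a bound by a power of $\log\log n$ hold on every transient periodic graph? It would suffice, in essence, to extend Lemma~\ref{lemma: heights}. In the other direction, is there a transient Cayley graph on which the error is at least a power of $\log n$ infinitely often?
\end{enumerate}

\end{document}
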